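\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\def\a{\alpha}\def\e{\varepsilon}\def\f{\varphi}\def\l{\lambda}
\def\r{\rho}\def\s{\sigma}\def\om{\omega}
\def\A{{\mathcal A}}\def\B{{\mathcal B}}\def\C{{\mathcal C}}
\def\H{{\mathcal H}}\def\M{{\mathcal M}}\def\N{{\mathcal N}}
\def\Q{{\mathcal Q}}\def\R{{\mathcal R}}
\def\gE{{\mathfrak E}}\def\rH{{\rm H}}
\def\ba{{\bf a}}\def\bb{{\bf b}}\def\bc{{\bf c}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{\Huge{Information loss and modular time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The conditional entropy $\rH_\f(\a)$ of a quantum operation $\a:\N\to\M$ is the largest amount of information that $\a$ can destroy in an ensemble with average state $\f$. Its relation with Jones' index underlies Longo's thermodynamics of quantum channels. That relation concerns homomorphisms and states preserved by a conditional expectation, and the associated modular Hamiltonian requires finite index.

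We compute $\rH_\f(\a)$ for every normal, unital, completely positive map into a factor not of type $I$, in every normal state. Finite entropy forces the existence of a canonical conditional expectation. For faithful states this gives a modular evolution of the channel, also at infinite index, and the entropy is the mean value of the modular Hamiltonian.

It follows that the conditional entropy is additive under tensor products. For a channel between such factors with irreducible bimodule, the entropies of the channel and of its transpose add up to the logarithm of the index, whatever the faithful state. We also give the reducible formula, extend the Pimsner--Popa formula to non-invariant states, and obtain a state dependent strengthening of Landauer's bound for infinite systems.
\end{abstract}

\section{Introduction}

In 1975, Connes and St\o rmer introduced a conditional entropy for pairs of algebras, as a tool to distinguish noncommutative Bernoulli shifts \cite{CS}. Eight years later, with quite different aims, Jones defined the index of a subfactor \cite{Jo}. Pimsner and Popa then found that, for an irreducible inclusion of $II_1$ factors, the first quantity is the logarithm of the second \cite{PP}. Connes extended the definition of the entropy from traces to states \cite{C85}, and Hiai related it to the minimal index when the state is preserved by a conditional expectation \cite{Hi}; see also \cite{Ka}.

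Longo built a thermodynamics of quantum operations on this relation, partly in joint work with Xu \cite{L18,LX,L19}. For a normal, unital, completely positive map $\a:\N\to\M$ and a normal state $\f$ of $\M$, one sets
\begin{equation}\label{def}
\rH_\f(\a)=\sup_{(\f_i)}\sum_i\big(S(\f_i\|\f)-S(\f_i\circ\a\|\f\circ\a)\big)\ ,
\end{equation}
where $\f=\sum_i\f_i$ runs over the finite decompositions into positive functionals. (In \cite{LX,L19} the arguments of $S$ appear in the opposite order.) The map $\a$ has a bimodule $\H_\a$, with left and right actions $\ell$, $r$, and $\f$ gives a vector $\xi\in\H_\a$. If $\H_\a$ has finite index, the minimal expectation of $\ell(\N)'$ onto $r(\M)$ defines a modular Hamiltonian. The bounds of Landauer and Bekenstein are then linked to information by the identity
\begin{equation}\label{old}
\rH(\a)=\log\Ind(\a)\ ,
\end{equation}
where $\rH(\a)$ is the infimum of $\rH_\f(\a)$ over the \emph{full} states \cite{LX}. Now $\f$ is full only if $\a$ is a homomorphism and $\f$ is preserved by an expectation onto $\a(\N)$. So \eqref{old} does not evaluate \eqref{def} for a noisy channel, nor for a subfactor in a general state.

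In this article we remove these restrictions. Let $\M$ be a factor not of type $I$ and $\om=(\xi,\cdot\,\xi)$. Our main result, Theorem \ref{main}, is that for all $\N$, $\a$, $\f$
\[
\rH_\f(\a)=\inf_\e S(\om\|\om\circ\e)_{\ell(\N)'}\ ,
\]
with $\e$ running over the normal conditional expectations of $\ell(\N)'$ onto $r(\M)$. No expectation is assumed to exist. If the entropy is finite, we construct one, and it is the unique minimiser. Thus
\[
\text{finite information loss}\ \longrightarrow\ \text{conditional expectation}\ \longrightarrow\ \text{modular time}.
\]
If $\N$ too is a factor not of type $I$, and the states are faithful, the general form of \eqref{old} is
\[
\rH_\f(\a)+\rH_{\f\circ\a}(\a')=2\sum_k\l_k\log\frac{d_k}{\l_k}
\]
(Theorem \ref{sum}). Here $\a'$ is the transposed map, and $d_k$, $\l_k$ are the dimensions and the weights of the irreducible summands of $\H_\a$. This also shows that, for reducible bimodules, the infimum defining $\rH(\a)$ has to be replaced by a supremum for \eqref{old} to hold.

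The quantities $S(\om\|\om\circ\e)$, for a \emph{given} $\e$, have been much studied. In particular, their duality under passage to commutants is known \cite{Xu,MP,Ho,BGR}, and the last step of Theorem \ref{sum} is an instance of it. What is new here, to our knowledge, is the existence of $\e$ and the equality with \eqref{def}. A different extension of the Pimsner--Popa entropy, for tracial inclusions of finite index, is given in \cite{Zh}. In the type $I$ case, the sum in \eqref{def} is known as the entropic disturbance, see \cite{SH}. The closest analogue of our theorem there is the many-copy formula of Smolin, Verstraete and Winter \cite{SVW}, discussed in Section \ref{final}.

We refer to \cite{Ta} for modular theory and to \cite{OP} for relative entropy.

\section{General framework}

Von Neumann algebras have separable predual, and functionals are normal. We write $\om_\eta=(\eta,\cdot\,\eta)$. A subscript, as in $S(\cdot\|\cdot)_\A$ or $\|\cdot\|_\A$, denotes restriction to the algebra $\A$.

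\subsection{Araki's relative entropy}

Let $\s=\om_\eta|_\A$ and $\r$ be positive functionals on $\A$, and $\s'=\om_\eta|_{\A'}$. If the supports satisfy $s(\s)\le s(\r)$, then
\begin{equation}\label{araki}
S(\s\|\r)=-\big(\eta,\log(d\r/d\s')\,\eta\big)\ ;
\end{equation}
otherwise $S(\s\|\r)=\infty$. Connes' spatial derivative $d\r/d\s'$ \cite{C80} has support $s(\r)s(\s')$, and its inverse there is $d\s'/d\r$. If $\r$ is a sum of functionals with orthogonal supports, $d\r/d\s'$ is the corresponding direct sum.

The following facts may be found in \cite[Chapters 4, 5]{OP}. The relative entropy is monotone, jointly convex, jointly homogeneous, lower semicontinuous, and decreasing in $\r$. For states, it is additive under tensor products and satisfies Pinsker's inequality $S(\s\|\r)\ge\frac12\|\s-\r\|^2$. Moreover:

\medskip
$\bullet$ \emph{Donald's identity.} If $\s=\sum_i\s_i$, then
\begin{equation}\label{donald}
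\sum_iS(\s_i\|\r)=S(\s\|\r)+\sum_iS(\s_i\|\s)\ .
\end{equation}

$\bullet$ \emph{Petz's identity.} If $\e:\A\to\B$ is a faithful normal conditional expectation, and $\s$, $\r$ are states of $\A$, $\B$, then
\begin{equation}\label{petz}
S(\s\|\r\circ\e)_\A=S(\s\|\r)_\B+S(\s\|\s\circ\e)_\A\ .
\end{equation}
If $\B$ is a factor, $\e$ need not be faithful. Indeed, let $q\in\B'\cap\A$ be its support. Both sides are infinite unless $\s(q)=1$, and in that case we pass to $\B q\subset q\A q$.

\medskip
$\bullet$ \emph{The Pusz--Woronowicz--Kosaki formula} \cite{K86e}. For states with $\s\le{\rm const}\cdot\r$,
\begin{equation}\label{kosaki}
S(\s\|\r)=\int_0^\infty\Big(\frac1{1+s}-g(s)\Big)\frac{ds}s\ ,
\end{equation}
\[
g(s)=\inf_{x\in\A}\big\{\s\big((1-x)^*(1-x)\big)+s^{-1}\r(xx^*)\big\}\ .
\]
This is \eqref{araki} written in terms of $g(s)=(\eta,\Delta(\Delta+s)^{-1}\eta)$, with $\Delta=d\r/d\s'$.

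\subsection{Equivocation}

Given positive functionals $\s_1,\dots,\s_n$ on $\A$ with sum $\s$, their \emph{equivocation} is
\[
E_\A(\s_1,\dots,\s_n)=-\sum_iS(\s_i\|\s)\ .
\]
We allow vectors as arguments, meaning the associated functionals. $E_\A$ is non-negative, because $\s_i\le\s$. It is concave and homogeneous, hence superadditive and increasing in each argument. It increases under restriction to a subalgebra. If $\s$ is a state and $p_i=\s_i(1)$, then
\begin{equation}\label{holevo}
E_\A(\s_1,\dots,\s_n)=-\sum_ip_i\log p_i-\sum_ip_iS(p_i^{-1}\s_i\|\s)\ \le\ -\sum_ip_i\log p_i\ .
\end{equation}
By \eqref{donald}, a doubly indexed family obeys the \emph{grouping rule}
\begin{equation}\label{group}
E\big((\s_{ij})_{i,j}\big)=E\big(({\textstyle\sum_j}\s_{ij})_i\big)+\sum_iE\big((\s_{ij})_j\big)\ .
\end{equation}
We need a continuity bound independent of $\A$. It is obtained by the method of Alicki, Fannes and Winter \cite{AF,Wi}. Put
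\[
\gamma(x)=x\log2+(1+x)\log(1+x)-x\log x\ ,\qquad x\ge0\ .
\]
The function $\gamma$ is continuous, increasing and concave, and $\gamma(0)=0$.

\begin{lemma}\label{cont}
If $\s_1+\s_2$ and $\r_1+\r_2$ are states, then
\[
|E(\s_1,\s_2)-E(\r_1,\r_2)|\le\gamma\big(\|\s_1-\r_1\|+\|\s_2-\r_2\|\big)\ .
\]
\end{lemma}
\begin{proof}
Let $\mu_i$ be the positive part of $\r_i-\s_i$. As $\r_i\le\s_i+\mu_i$, two applications of \eqref{group} give
\[
E(\r_1,\r_2)\le E(\s_1,\s_2,\mu_1,\mu_2)=E(\s_1,\s_2)+E(\mu_1,\mu_2)+E(\s_1+\s_2,\mu_1+\mu_2)\ .
\]
By \eqref{holevo}, the last two terms add up to at most $\gamma(\|\mu_1\|+\|\mu_2\|)$. Now exchange the two pairs.
\end{proof}

\subsection{Passing to the commutant}

The next lemma contains two forms of the duality for conditional entropy. See \cite{Col} for matrix algebras and \cite{LvL,BGR} for von Neumann algebra versions. We include the short proof.

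\begin{lemma}\label{dual}
Let $\A$ act on a Hilbert space $\H$.

$(a)$ Let $e_1,\dots,e_n\in\A$ be projections with sum $1$, and $P(x)=\sum_ie_ixe_i$. For every unit vector $\eta$,
\[
S(\om_\eta\|\om_\eta\circ P)_\A=E_{\A'}(e_1\eta,\dots,e_n\eta)\ .
\]

$(b)$ If $x,y\in\H$ and $c_\pm=(x\pm y)/\sqrt2$, then
\[
E_{\A'}(c_+,c_-)-E_{\A'}(x,y)=E_\A(c_+,c_-)-E_\A(x,y)\ .
\]
\end{lemma}
\begin{proof}
$(a)$ Put $\s_i=\om_{e_i\eta}|_\A$ and $\s'=\om_\eta|_{\A'}=\sum_i\om_{e_i\eta}|_{\A'}$. On $\A$ we have $\om_\eta\le n\,\om_\eta\circ P$, and $\om_\eta\circ P=\sum_i\s_i$ with orthogonal supports. So the left hand side is
\[
-\sum_i\Big(e_i\eta,\log\frac{d\s_i}{d\s'}\,e_i\eta\Big)=\sum_i\Big(e_i\eta,\log\frac{d\s'}{d\s_i}\,e_i\eta\Big)=-\sum_iS(\om_{e_i\eta}\|\s')_{\A'}\ .
\]

$(b)$ We may assume that $\zeta=x\oplus y\in\H\otimes\mathbb C^2$ is a unit vector. Let $\s=(\om_x+\om_y)|_\A$, and let ${\rm tr}$ be the tracial state of ${\rm Mat}_2$. Apply \eqref{petz} and $(a)$ to the expectation of $\A\otimes{\rm Mat}_2$ onto its diagonal. We get
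\[
S(\om_\zeta\|\s\otimes{\rm tr})_{\A\otimes{\rm Mat}_2}=\log2-E_\A(x,y)+E_{\A'}(x,y)\ .
\]
A unitary of ${\rm Mat}_2$ maps $\zeta$ to $c_+\oplus c_-$, and this does not change the left hand side.
\end{proof}

\subsection{Conditional expectations}\label{expect}

Let $\B\subset\A$, with $\B$ a factor. We shall use the following theorem of Haagerup \cite[Theorem 6.6]{Ha}.

\smallskip\noindent
\emph{Suppose that there is a faithful normal conditional expectation of $\A$ onto $\B$. Then $T\mapsto T|_{\B'\cap\A}$ is a bijection from the faithful normal semifinite operator valued weights $T:\A\to\B$ onto the faithful normal semifinite weights of $\B'\cap\A$. For a faithful state $\r$ of $\B$, the modular group of $\r\circ T$ restricts to that of $T|_{\B'\cap\A}$.}
\smallskip

In particular, a normal expectation $\e:\A\to\B$, faithful or not, is \emph{determined by the state} $\e|_{\B'\cap\A}$. Indeed, this state has the same support as $\e$, and we may reduce by it.

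\subsection{Bimodules and ensembles}

From now on, $\M$ is a factor, $\N$ is a von Neumann algebra, $\a:\N\to\M$ is normal, unital and completely positive, and $\f$ is a state of $\M$.

The Stinespring construction gives an $\N-\M$ bimodule $\H_\a$ and a right $\M$-linear isometry $V:L^2(\M)\to\H_\a$, such that $V^*\ell(n)V=\a(n)$ and $\ell(\N)VL^2(\M)$ is total. We regard $L^2(\M)$ as a subspace of $\H_\a$. We denote by $\xi_\s$ the vector of a state $\s$ of $\M$ in the natural cone, and put
\[
\xi=\xi_\f\ ,\quad\om=\om_\xi\ ,\qquad\R=r(\M)\ \subset\ \Q=\ell(\N)'\ ,\qquad\C=\R'\cap\Q\ .
\]
Let $\gE$ be the set, possibly empty, of all normal conditional expectations of $\Q$ onto $\R$.

The \emph{loss} of a finite family $\ba=(a_i)$ of vectors in $\H_\a$ is
\[
L(\ba)=E_{\Q'}(\ba)-E_{\R'}(\ba)\ \ge0\ .
\]
We call $\ba$ an \emph{ensemble} if $\sum_i\om_{a_i}=\om$ on $\R'$; zero vectors are discarded. In this case
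\begin{equation}\label{loss}
L(\ba)=\sum_i\big(S(\om_{a_i}\|\om)_{\R'}-S(\om_{a_i}\|\om)_{\Q'}\big)\ ,
\end{equation}
and each summand is homogeneous of degree two in $a_i$.

The projection $VV^*$ lies in $\R'$, and $V^*\R'V=\M$. So the ensembles are the families in $L^2(\M)$ whose functionals on $\M$ add up to $\f$. Since $\Q'=\ell(\N)$, comparison of \eqref{def} and \eqref{loss} gives
\[
\rH\equiv\rH_\f(\a)=\sup\{L(\ba):\ \ba\ \text{an ensemble}\}\ .
\]
The grouping rule gives the \emph{replacement rule}: if a subfamily $\bb$ of an ensemble is replaced by a family $\bc$ whose functionals have the same sum on $\R'$, the loss changes by $L(\bc)-L(\bb)$. In particular, decomposing a member does not decrease the loss.

We always write $a_i=\sqrt{p_i}\,\xi_i$ and $b_j=\sqrt{q_j}\,\eta_j$ for the members of ensembles $\ba$ and $\bb$, with unit vectors $\xi_i$, $\eta_j$. For $\A=\R$ or $\Q$, and a state $\r$ of $\A$, we set
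\[
D_\A(\ba,\r)=\sum_ip_i\|\om_{\xi_i}-\r\|_\A\ ,\qquad D_\A(\ba,\bb)=\sum_{i,j}p_iq_j\|\om_{\xi_i}-\om_{\eta_j}\|_\A\ .
\]
Let $\om_\ba=\sum_i\om_{a_i}|_\Q$. Then $\om_\ba=\om$ on $\C$, and
\[
\|\om_\ba-\om_\bb\|_\A\le D_\A(\ba,\om_\bb)\le D_\A(\ba,\bb)\le D_\A(\ba,\r)+D_\A(\bb,\r)\ .
\]

\section{The entropy of a quantum operation}

\subsection{The entropy formula}

\begin{theorem}\label{main}
If the factor $\M$ is not of type $I$, then
\begin{equation}\label{formula}
\rH_\f(\a)=\inf_{\e\in\gE}S(\om\|\om\circ\e)_\Q\ ,
\end{equation}
where $\inf\emptyset=\infty$. If $\rH_\f(\a)$ is finite, the infimum is attained at exactly one expectation $\e_\f$. This is the unique element of $\gE$ with $\e_\f|_\C=\om|_\C$.
\end{theorem}

The assumption on the type is needed. If $\N=\mathbb C$ and $\M$ is a matrix algebra, the left hand side of \eqref{formula} is the von Neumann entropy of $\f$, and the right hand side is twice that.

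The main point is the construction of $\e_\f$. We shall see that a superposition of two ensembles has a larger loss than their mixture, to the extent that $\Q$ distinguishes them better than $\R$ does. For ensembles of almost maximal loss there is no room for this gain. Their states on $\Q$ are therefore determined by their states on $\R$, and this extension map is the predual of $\e_\f$.

\subsection{The entropy balance}

\begin{lemma}\label{balance}
Let $\e\in\gE$, let $\ba$ be an ensemble and $0<t<1$. Then, on $\Q$,
\begin{equation}\label{bal1}
S(\om\|\om\circ\e)=L(\ba)+\sum_ip_iS(\om_{\xi_i}\|\om_{\xi_i}\circ\e)\ ,
\end{equation}
\begin{equation}\label{bal2}
S\big(\om\|t\om+(1-t)\om\circ\e\big)\le L(\ba)+\frac1t\,\gamma\Big(\sum_ip_i\|\om_{\xi_i}-\om_{\xi_i}\circ\e\|\Big)\ .
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta=a_1\oplus\dots\oplus a_n$. Put $\tilde\Q=\Q\otimes{\rm Mat}_n$, $\tilde\R=\R\otimes{\rm Mat}_n$, $\tilde\e=\e\otimes{\rm id}$, and consider the states of $\tilde\Q$
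\[
\mu=\om_\zeta\ ,\qquad\nu=\mu\circ\tilde\e\ ,\qquad\mu_t=t\mu+(1-t)\nu\ .
\]
The map $y\xi\mapsto(y\otimes1)\zeta$, $y\in\R'$, defines a partial isometry $w$, which is a column with entries in $\R$. We have $\mu=\om(w^*\cdot w)$ and $\nu=(\om\circ\e)(w^*\cdot w)$, and both $\om$ and $\om\circ\e$ are supported under $w^*w$. So the left hand sides of \eqref{bal1} and \eqref{bal2} are $S(\mu\|\nu)$ and $S(\mu\|\mu_t)$.

Let $P$ be the expectation of $\tilde\Q$ onto its diagonal. It preserves $\tilde\R$ and commutes with $\tilde\e$. With $s=E_{\R'}(\ba)<\infty$, Lemma \ref{dual}$(a)$ gives
\[
S(\mu\|\mu\circ P)_{\tilde\R}=s\ ,\qquad S(\mu\|\mu\circ P)_{\tilde\Q}=s+L(\ba)\ .
\]
Compute $S(\mu\|\nu\circ P)$ by \eqref{petz}, once with $\tilde\e$ and once with $P$. We get
\[
s+S(\mu\|\nu)=\sum_iS(\om_{a_i}\|\om_{a_i}\circ\e)+s+L(\ba)\ ,
\]
which is \eqref{bal1}.

Next, put $\chi(\mu,\nu)=tS(\mu\|\mu_t)+(1-t)S(\nu\|\mu_t)$. Compute
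$tS(\mu\|\mu_t\circ P)+(1-t)S(\nu\|\mu_t\circ P)$,
once by \eqref{donald} and once by \eqref{petz}. We get
\begin{multline*}
\chi(\mu,\nu)+S(\mu_t\|\mu_t\circ P)\\
=\chi(\mu\circ P,\nu\circ P)+t\big(s+L(\ba)\big)+(1-t)S(\nu\|\nu\circ P)\ .
\end{multline*}
Restriction to $\tilde\R$ gives $S(\mu_t\|\mu_t\circ P)\ge s$. Monotonicity under $\tilde\e$ gives $S(\nu\|\nu\circ P)\le s$. Hence
\[
tS(\mu\|\mu_t)\le\chi(\mu,\nu)\le tL(\ba)+\chi(\mu\circ P,\nu\circ P)\ .
\]
By \eqref{holevo}, the last term is $E(t\mu\circ P,(1-t)\mu\circ P)-E(t\mu\circ P,(1-t)\nu\circ P)$. Lemma \ref{cont} bounds it by $\gamma(\|\mu\circ P-\nu\circ P\|)$, and \eqref{bal2} follows.
\end{proof}

\subsection{Fine ensembles}

Let $0<\delta<1$. We say that an ensemble $\bb$ is \emph{$\delta$-fine} if there are projections $f_j\in\M$ with
\[
\f(f_j)\le\delta\quad\text{for all } j\ ,\qquad\sum_j\|(1-f_j)b_j\|^2\le\delta\ .
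\]
If $\R$ is of type $II$ with trace $\tau$, and $e\in\R$ is a non-zero finite projection, we write $\tau_e=\tau(e\,\cdot)/\tau(e)$.

The next lemma is close to the results on the conversion of pure states by local operations in \cite{vLSWW}.

\begin{lemma}\label{fine}
Let $\ba$ be an ensemble and $0<\delta<1$.

$(a)$ If $\M$ is of type $III$ and $\r$ is any state of $\R$, there is a $\delta$-fine ensemble $\bb$ with $L(\bb)\ge L(\ba)$ and $D_\R(\bb,\r)\le4\sqrt\delta$.

$(b)$ If $\M$ is of type $II$, the same holds with $\r=\tau_e$, for some non-zero finite projection $e\in\R$.
\end{lemma}
\begin{proof}
Let $\Theta$ be the set of unit vectors $\theta\in L^2(\M)$ such that $\om_\theta|_\R=\r$, and $f\theta=\theta$ for some projection $f\in\M$ with $\f(f)\le\delta$. We first show that each $\om_{\xi_i}|_\M$ is within distance $\delta$ of the convex hull $K$ of $\{\om_\theta|_\M:\theta\in\Theta\}$.

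In case $(a)$, fix $\theta_0\in L^2(\M)$ inducing $\r$ on $\R$. Every non-zero projection of $\M$ has a non-zero subprojection $f$ with $\f(f)\le\delta$. We have $f=vv^*$ for an isometry $v\in\M$, and then $v\theta_0\in\Theta$. Applying this to spectral projections, we see that $\sup_{\s\in K}\s(x)$ is the top of the spectrum of $x$, for every selfadjoint $x\in\M$. By the Hahn--Banach theorem, $K$ is norm dense in the states of $\M$.

In case $(b)$, approximate the densities of the states $\om_{\xi_i}|_\M$ in $L^1$ by positive combinations of finite projections. Cut these into projections of trace $c$, dropping remainders of trace less than $c$. For $c$ small enough, each of the states is within $\delta$ of a convex combination of states $c^{-1}\tau(f\,\cdot)$ with $\tau(f)=c$, and all such $f$ satisfy $\f(f)\le\delta$. Fix a projection $e_0\in\M$ of trace $c$, and put $e=r(e_0)$, $\r=\tau_e$. If $v^*v=e_0$ and $vv^*=f$, the vector $c^{-1/2}v\in L^2(\M,\tau)$ lies in $\Theta$ and induces $c^{-1}\tau(f\,\cdot)$ on $\M$.

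Now fix $\s=\om_{\xi_i}|_\M$, and choose $\tilde\s=\sum_js_j\om_{\theta_j}|_\M\in K$ with $\|\s-\tilde\s\|\le\delta$. Then $\|\xi_\s-\xi_{\tilde\s}\|^2\le\delta$. The map $m\xi_{\tilde\s}\mapsto\bigoplus_j\sqrt{s_j}\,m\theta_j$ is isometric, so there are $k_j\in\M'$ with $k_j\xi_{\tilde\s}=\sqrt{s_j}\,\theta_j$ and $\sum_jk_j^*k_j$ a projection. Adding one term with $s_j=0$, we may assume that $\sum_jk_j^*k_j=1$.

The vectors $y_j=k_j\xi_\s$ decompose $\s$, and $\sum_j\|y_j-\sqrt{s_j}\,\theta_j\|^2\le\delta$. With $f_j$ the projection attached to $\theta_j$, we obtain
\[
\sum_j\|(1-f_j)y_j\|^2\le\delta\ ,\qquad\sum_j\|\om_{y_j}-s_j\r\|_\R\le2\sqrt\delta\ .
\]
Replacing $s_j$ by $\|y_j\|^2$ at most doubles the last sum. We get $\bb$ by replacing each $a_i$ with the corresponding family $(\sqrt{p_i}\,y_j)_j$.
\end{proof}

The members of a fine ensemble are almost orthogonal to $\f$ on $\M$. If the entropy is finite, this persists after the channel is applied. For ensembles $\ba$, $\bb$, let $o_{ij}$ be the norm of the functional $(\xi_i,\cdot\,\eta_j)$ on $\Q$.

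\begin{lemma}\label{overlap}
Let $\rH<\infty$. If $\ba$ is any ensemble and $\bb$ is $\delta$-fine, then
\[
\sum_{i,j}p_iq_j\,o_{ij}\le\kappa(\delta)\equiv\Big(\frac{2\rH+4}{\log(1/\delta)}\Big)^{1/2}\ .
\]
\end{lemma}
\begin{proof}
For $\A=\Q'$ or $\R'$, put
\[
G_\A(s)=\sum_jq_j\inf_{x\in\A}\big\{\|(1-x)\eta_j\|^2+s^{-1}\om(xx^*)\big\}\ .
\]
These functions are decreasing, and $G_{\R'}\le G_{\Q'}$. The choice $x=Vf_jV^*$ gives $G_{\R'}(s)\le2\delta/s$ for $s\le1$. By \eqref{kosaki} and \eqref{loss},
\begin{align*}
\rH\ge L(\bb)&=\int_0^\infty\big(G_{\Q'}(s)-G_{\R'}(s)\big)\frac{ds}s\\
&\ge\int_\delta^1\Big(G_{\Q'}(1)-\frac{2\delta}s\Big)\frac{ds}s\ \ge\ G_{\Q'}(1)\log(1/\delta)-2\ .
\end{align*}
For $x\in\Q'$ and $y\in\Q$ we have $(\xi_i,y\eta_j)=(\xi_i,y(1-x)\eta_j)+(x^*\xi_i,y\eta_j)$. Therefore
\[
o_{ij}^2\le2\|(1-x)\eta_j\|^2+2\|x^*\xi_i\|^2\ .
\]
Average over $i$, using $\sum_ip_i\|x^*\xi_i\|^2=\om(xx^*)$. Then minimise over $x$ and average over $j$. This gives $\sum p_iq_j\,o_{ij}^2\le2G_{\Q'}(1)\le\kappa(\delta)^2$, and we conclude by the Cauchy--Schwarz inequality.
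\end{proof}

\subsection{Superposition of ensembles}

Given ensembles $\ba$, $\bb$ and $0<t<1$, put
\[
c^{ij}_\pm=\frac1{\sqrt2}\big(\sqrt t\,\xi_i\pm\sqrt{1-t}\,\eta_j\big)\ .
\]
The vectors $\sqrt{p_iq_j}\,c^{ij}_\pm$ form an ensemble $\bc$, the \emph{$t$-superposition} of $\ba$ and $\bb$. Expanding the functionals, we have
\begin{equation}\label{cross}
\sum_\pm\Big\|\om_{c^{ij}_\pm}-\tfrac12\big(t\om_{\xi_i}+(1-t)\om_{\eta_j}\big)\Big\|_\Q\le o_{ij}\ .
\end{equation}

\begin{proposition}\label{rigid}
Let $\rH<\infty$, let $\ba$ be any ensemble and let $\bb$ be $\delta$-fine. Then
\begin{equation}\label{mix}
L(\bc)\ge tL(\ba)+(1-t)L(\bb)-\gamma(\kappa(\delta))\ ,
\end{equation}
\begin{equation}\label{rig}
\tfrac18D_\Q(\ba,\bb)^2\le\rH-\tfrac12\big(L(\ba)+L(\bb)\big)+\gamma\big(D_\R(\ba,\bb)\big)+\gamma(\kappa(\delta))\ .
\end{equation}
\end{proposition}
\begin{proof}
Put $x_i=\sqrt t\,\xi_i$ and $y_j=\sqrt{1-t}\,\eta_j$. The pairs $(\sqrt{p_iq_j}\,x_i,\sqrt{p_iq_j}\,y_j)$ together form an ensemble. By \eqref{loss}, its loss is $tL(\ba)+(1-t)L(\bb)$. We obtain $\bc$ by replacing each pair with $\sqrt{p_iq_j}\,(c^{ij}_+,c^{ij}_-)$.

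By Lemma \ref{dual}$(b)$, applied to $\Q$ and to $\R$,
\[
L(c^{ij}_+,c^{ij}_-)-L(x_i,y_j)=\Gamma_{ij}-\big(E_\R(c^{ij}_+,c^{ij}_-)-E_\Q(c^{ij}_+,c^{ij}_-)\big)\ ,
\]
where
\[
\Gamma_{ij}=E_\R(x_i,y_j)-E_\Q(x_i,y_j)\ge0\ .
\]
We have $E_\R(c^{ij}_+,c^{ij}_-)\le\log2$. By \eqref{cross} and Lemma \ref{cont}, we have $E_\Q(c^{ij}_+,c^{ij}_-)\ge\log2-\gamma(o_{ij})$. The replacement rule, the concavity of $\gamma$ and Lemma \ref{overlap} now give
\begin{equation}\label{gain}
\rH\ge L(\bc)\ge tL(\ba)+(1-t)L(\bb)+\sum_{i,j}p_iq_j\Gamma_{ij}-\gamma(\kappa(\delta))\ .
\end{equation}
This proves \eqref{mix}.

Take $t=1/2$. By Lemma \ref{cont}, $E_\R(x_i,y_j)\ge\log2-\gamma(\|\om_{\xi_i}-\om_{\eta_j}\|_\R)$. By \eqref{holevo} and Pinsker's inequality, $E_\Q(x_i,y_j)\le\log2-\frac18\|\om_{\xi_i}-\om_{\eta_j}\|_\Q^2$. Inserting these bounds in \eqref{gain} and using Jensen's inequality, we get \eqref{rig}.
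\end{proof}

\subsection{The emergence of the expectation}

We say that a sequence of ensembles $\ba_n$ is \emph{maximising} if $L(\ba_n)\to\rH$.

\begin{proposition}\label{exist}
Suppose that $\M$ is not of type $I$ and $\rH<\infty$. There exists $\e\in\gE$ such that
\[
\inf_\bb\sum_jq_j\|\om_{\eta_j}-\om_{\eta_j}\circ\e\|_\Q=0\ ,
\]
where the infimum is over all ensembles.
\end{proposition}

\begin{proof}[Proof for $\M$ of type $III$]
Let $\r$ be a state of $\R$. By Lemma \ref{fine}, there is a maximising sequence $\bb_n$ of $\delta_n$-fine ensembles, with $\delta_n\to0$ and $D_\R(\bb_n,\r)\to0$. By \eqref{rig}, $D_\Q(\bb_n,\bb_m)\to0$ as $n,m\to\infty$. So $\om_{\bb_n}$ converges in norm to a normal state $\Lambda(\r)$ of $\Q$, which extends $\r$.

Comparing with $\bb_n$ by \eqref{rig}, we see that every maximising sequence $\ba_n$ satisfies
\begin{equation}\label{uniq}
D_\R(\ba_n,\r)\to0\quad\Longrightarrow\quad D_\Q(\ba_n,\Lambda(\r))\to0\ .
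\end{equation}
In particular, $\Lambda(\r)$ depends only on $\r$.

We claim that $\Lambda$ is affine. Let $\ba_n$, $\bb_n$ be fine sequences as above for the states $\r_1$, $\r_2$, and let $\bc_n$ be their $t$-superposition. By \eqref{mix}, $\bc_n$ is maximising. Put $\mu=t\Lambda(\r_1)+(1-t)\Lambda(\r_2)$. By \eqref{cross} and Lemma \ref{overlap},
\[
D_\Q(\bc_n,\mu)\le2\big(\kappa(\delta_n)+D_\Q(\ba_n,\Lambda(\r_1))+D_\Q(\bb_n,\Lambda(\r_2))\big)\to0\ ;
\]
the factor $2$ accounts for replacing the weight $1/2$ in \eqref{cross} by $\|c^{ij}_\pm\|^2$. Restricting to $\R$ and applying \eqref{uniq}, we get $\mu=\Lambda(t\r_1+(1-t)\r_2)$.

Thus $\Lambda$ extends to a positive linear map $\R_*\to\Q_*$. Its adjoint $\e:\Q\to\R$ is normal, positive, unital, and equal to the identity on $\R$. By Tomiyama's theorem, $\e\in\gE$. Finally $\Lambda(\r)=\r\circ\e$ is $\e$-invariant, so the sum in the statement is at most $2D_\Q(\bb,\Lambda(\r))$. This is arbitrarily small by \eqref{uniq}.
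\end{proof}

In the type $II$ case we cannot prescribe the state on $\R$, and we use the symmetry of the trace instead. The following facts are standard.

\begin{lemma}\label{typeII}
Let $\R$ be of type $II$ and $e\in\R$ a non-zero finite projection.

$(a)$ A state $\mu$ of $\Q$ that is supported under $e$, and invariant under the unitaries of $e\R e$, has the form $\tau_e\circ\e$ with $\e\in\gE$.

$(b)$ $\|\e_1-\e_2\|\le2\|\e_1|_\C-\e_2|_\C\|$ for all $\e_1,\e_2\in\gE$.
\end{lemma}
\begin{proof}
Choose partial isometries $v_k\in\R$ with $v_1=e$, $v_k^*v_k\le e$ and $\sum_kv_kv_k^*=1$. A normal $\R$-bimodule map $T:\Q\to\R$ satisfies
\begin{equation}\label{ampl}
T(y)=\sum_{k,l}v_kT(v_k^*yv_l)v_l^*\ .
\end{equation}
So $T$ is determined by its restriction to $e\Q e$, and hence by $\tau_e\circ T$.

$(a)$ The restriction of $\mu$ to $e\R e$ is $\tau_e$. For positive $y\in e\Q e$, the functional $x\mapsto\mu(xy)$ on $e\R e$ is positive and dominated by $\|y\|\tau_e$. Let $\e(y)\in e\R e$ be its density with respect to $\tau_e$. This defines a normal expectation $e\Q e\to e\R e$, which extends to $\Q$ by \eqref{ampl}.

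$(b)$ The hermitian functional $\mu=\tau_e\circ(\e_1-\e_2)$ vanishes at $1$, so its Jordan parts $\mu_\pm$ have the same norm $m$. We may assume $m>0$. Both parts are invariant, so $\mu_\pm=m\,\tau_e\circ\e_\pm$ by $(a)$. Hence $\e_1-\e_2=m(\e_+-\e_-)$ has norm at most $2m$. The support of $\mu_+$ lies in $(e\R e)'\cap e\Q e=\C e$, so it equals $ce$ for a projection $c\in\C$. Then $m=\mu(ce)=\e_1(c)-\e_2(c)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist} for $\M$ of type $II$]
By Lemma \ref{fine}, there are projections $e_n\in\R$ and a maximising sequence $\bb_n$ of $\delta_n$-fine ensembles, with $\delta_n\to0$ and $D_\R(\bb_n,\tau_{e_n})\to0$. Let $U_n$ be the group of unitaries of $\R$ commuting with $e_n$. For $u\in U_n$, the family $u\bb_n$ is an ensemble with the same loss as $\bb_n$, and $D_\R(u\bb_n,\tau_{e_n})=D_\R(\bb_n,\tau_{e_n})$. By \eqref{rig},
\[
\beta_n\equiv\sup_{u\in U_n}D_\Q(u\bb_n,\bb_n)\to0\ .
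\]
In the standard form of $\Q$, let $\zeta_n$ be the vector of $\om_{\bb_n}$ in the natural cone. Then $\|uJuJ\zeta_n-\zeta_n\|^2\le\beta_n$ for $u\in U_n$. The element of least norm in the closed convex hull of this orbit is invariant, and lies within $\sqrt{\beta_n}$ of $\zeta_n$. Compress its functional by $e_n$ and normalise. As $\om_{\bb_n}(e_n)\to1$, Lemma \ref{typeII}$(a)$ gives, for large $n$, expectations $\e_n\in\gE$ with
\[
\|\om_{\bb_n}-\tau_{e_n}\circ\e_n\|\to0\ .
\]
Restricting to $\C$, we find $\e_n|_\C\to\om|_\C$ in norm. By Lemma \ref{typeII}$(b)$, $\e_n$ converges in norm to some $\e\in\gE$. Moreover $D_\Q(\bb_n,\om_{\bb_n})\le\beta_n$. So, for $\bb=\bb_n$, the sum in the statement is at most
\[
2D_\Q(\bb_n,\tau_{e_n}\circ\e_n)+\|\e_n-\e\|\ \to\ 0\ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\e\in\gE$. By convexity and restriction to $\C$, the sum in \eqref{bal1} is at least $S(\om|_\C\|\e|_\C)$. Taking the supremum over $\ba$, we get
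\begin{equation}\label{upper}
S(\om\|\om\circ\e)\ge\rH+S(\om|_\C\|\e|_\C)\ .
\end{equation}
This proves the theorem if $\rH=\infty$.

If $\rH<\infty$, take $\e$ from Proposition \ref{exist}. By \eqref{bal2},
\[
S\big(\om\|t\om+(1-t)\om\circ\e\big)\le\rH\ ,\qquad 0<t<1\ .
\]
Letting $t\to0$, lower semicontinuity gives $S(\om\|\om\circ\e)\le\rH$. So \eqref{formula} holds and the infimum is attained. By \eqref{upper}, every minimiser restricts to $\om$ on $\C$. By Section \ref{expect}, only one element of $\gE$ does so.
\end{proof}

\section{Applications}

Throughout this section, the range algebras are factors not of type $I$.

\subsection{Additivity}

\begin{corollary}\label{add}
$\rH_{\f_1\otimes\f_2}(\a_1\otimes\a_2)=\rH_{\f_1}(\a_1)+\rH_{\f_2}(\a_2)$.
\end{corollary}
\begin{proof}
Product decompositions in \eqref{def} give the inequality $\ge$. If the right hand side is finite, the opposite inequality follows by inserting $\e_{\f_1}\otimes\e_{\f_2}$ in \eqref{formula}.
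\end{proof}

\subsection{The modular Hamiltonian at infinite index}\label{modham}

From now on, \emph{the input state $\f$ and the output state $\psi=\f\circ\a$ are faithful}. Then $\xi$ is cyclic for $\ell(\N)\vee r(\M)=\C'$, so $\om|_\C$ is faithful. If $\rH_\f(\a)$ is finite, $\e_\f$ is therefore faithful, and we have a positive non-singular \emph{modular operator}
\[
\Delta_{\a,\f}=d(\psi\circ\ell^{-1})\big/d(\f\circ r^{-1}\circ\e_\f)\ .
\]
This is the definition in \cite{LX,L19}, with $\e_\f$ in place of the minimal expectation. The two agree for an irreducible bimodule of finite index.

\begin{corollary}\label{time}
If $\rH_\f(\a)<\infty$, then $\Delta=\Delta_{\a,\f}$ satisfies
\[
\Delta^{is}\ell(n)\Delta^{-is}=\ell\big(\s^\psi_s(n)\big)\ ,\qquad\Delta^{is}r(m)\Delta^{-is}=r\big(\s^\f_s(m)\big)\ ,
\]
\[
\rH_\f(\a)=(\xi,\log\Delta\,\xi)\ .
\]
\end{corollary}
\begin{proof}
By \cite{C80}, $\Delta^{is}$ implements the modular group of $\psi\circ\ell^{-1}$ on $\Q'$, and the reversed modular group of $\f\circ r^{-1}\circ\e_\f$ on $\Q$. The latter restricts to the reversed modular group of $\f\circ r^{-1}$ on $\R$, and $r$ is an anti-isomorphism. The last identity is \eqref{formula} combined with \eqref{araki}, because $\om=\psi\circ\ell^{-1}$ on $\Q'$ and $\om=\f\circ r^{-1}$ on $\R$.
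\end{proof}

So \emph{the information loss is the mean value of the modular Hamiltonian}.

As an example, let $\N=\M$ be of type $III_1$ and
\begin{equation}\label{clock}
\a=\sum_k\l_k\,\s^\f_{t_k}\ ,\qquad\l_k>0\ ,\quad\sum_k\l_k=1\ ,
\end{equation}
with distinct times $t_k$. For the vacuum state on a Rindler wedge, $\a$ describes the evolution of an accelerated observer over a random proper time. As $\s^\f_t$ is outer for $t\ne0$, $\H_\a$ is a direct sum of inequivalent twisted copies of $L^2(\M)$. We have $\xi=\bigoplus_k\sqrt{\l_k}\,\xi_\f$ and $\Delta_{\a,\f}=\bigoplus_k\l_k^{-1}\Delta_\f$, so
\[
\rH_\f(\a)=-\sum_k\l_k\log\l_k\ .
\]
With infinitely many terms the index is infinite, while the entropy may be finite.

\subsection{Entropy and index}

From now on, $\N$ is also a factor not of type $I$. The \emph{transpose} $\a':\M\to\N$ of $\a$ \cite{AC,LX} is obtained by exchanging the two actions. Namely, let $W:L^2(\N)\to\H_\a$ be the isometry $n\xi_\psi\mapsto\ell(n)\xi$. Then $W^*r(m)W$ is the right multiplication by $\a'(m)$.

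The pair $(\H_\a,W)$ is the Stinespring bimodule of $\a'$, viewed as a map between the opposite algebras. Relative entropy does not change on passing to opposite algebras. So Theorem \ref{main} gives
\[
\rH_\psi(\a')=\inf_{\e'}S(\om\|\om\circ\e')_{\R'}\ ,
\]
over the normal expectations $\e':\R'\to\Q'$, with the same description of the minimiser.

We say that $\H_\a$ is \emph{discrete} if it is a direct sum of irreducible bimodules of finite index. Then $\C$ is atomic. We choose minimal projections $f_k\in\C$ with sum $1$ that diagonalise the density of $\om|_\C$, and put
\[
\l_k=\om(f_k)\ ,\qquad d_k=\Ind(f_k\H_\a)^{1/2}\ .
\]

\begin{theorem}\label{sum}
If $\H_\a$ is discrete, then
\begin{equation}\label{sumf}
\rH_\f(\a)+\rH_\psi(\a')=2\sum_k\l_k\log\frac{d_k}{\l_k}\ .
\end{equation}
Otherwise the left hand side is infinite. In particular, if $\H_\a$ is irreducible, of finite index or not, then
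\[
\rH_\f(\a)+\rH_\psi(\a')=\log\Ind(\a)\ .
\]
\end{theorem}
\begin{proof}
Recall \cite{K86} that a faithful $\e\in\gE$ has a dual operator valued weight $\e^{-1}:\R'\to\Q'$. It is characterised by
\begin{equation}\label{inverse}
d(\r'\circ\e^{-1})/d\r=d\r'/d(\r\circ\e)
\end{equation}
for faithful states $\r$ of $\R$ and $\r'$ of $\Q'$, and $\Ind(\e)=\e^{-1}(1)$.

Suppose that both entropies are finite. By Theorem \ref{main}, there are faithful expectations $\e:\Q\to\R$ and $\e':\R'\to\Q'$, with $\e|_\C=\om|_\C$. Discreteness follows by a standard argument, cf.\ \cite{Ka,ILP}, which we recall.

By Section \ref{expect}, the weight $w=\e^{-1}|_\C$ is semifinite. By \eqref{inverse}, its modular group is the reverse of that of $\om|_\C$. Connes' cocycle theorem then shows that all the modular automorphisms of $\om|_\C$ are inner. As the predual is separable, $\C$ is semifinite.

Write $\om|_\C=\Tr(h\,\cdot)$ and $w=\Tr(h'\,\cdot)$. Since ${\rm Ad}\,h'^{\,it}={\rm Ad}\,h^{-it}$, the densities commute. The projections $z_n=1_{[1/n,\infty)}(h)\,1_{[0,n]}(h')$ lie in the centraliser of $\om|_\C$, increase to $1$, and satisfy $w(z_n)\le n^2$. By the local index formula (\cite[Sect.\ 4]{K86}, \cite[Sect.\ 2]{ILP}), the expectation reduced by $z_n$ has index $\om(z_n)w(z_n)<\infty$. A bimodule of finite index is a finite sum of irreducible ones, so $\H_\a$ is discrete.

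Now let $\H_\a$ be discrete. Let $\e_k:f_k\Q f_k\to\R f_k\simeq\R$ and $\e'_k:f_k\R'f_k\to\Q'f_k\simeq\Q'$ be the unique normal expectations, so that $\e_k^{-1}=d_k^2\,\e'_k$. The expectations
\begin{equation}\label{blocks}
\e=\sum_k\l_k\,\e_k(f_k\cdot f_k)\ ,\qquad\e'=\sum_k\l_k\,\e'_k(f_k\cdot f_k)
\end{equation}
both restrict to $\om$ on $\C$. By Theorem \ref{main}, whether the entropies are finite or not,
\[
\rH_\f(\a)=(\xi,\log\Delta\,\xi)\ ,\qquad\rH_\psi(\a')=(\xi,\log\Delta'\,\xi)\ ,
\]
with $\Delta=d(\om|_{\Q'})/d(\om\circ\e)$ and $\Delta'=d(\om|_\R)/d(\om\circ\e')$.

Put $\Delta_k=d(\om|_{\Q'})/d(\om\circ\e_k)$ on $f_k\H_\a$. By \eqref{inverse},
\begin{equation}\label{DD}
\Delta=\bigoplus_k\l_k^{-1}\Delta_k\ ,\qquad\Delta'=\bigoplus_k\l_k^{-1}d_k^2\,\Delta_k^{-1}\ .
\end{equation}
So $\log\Delta$ and $\log\Delta'$ commute, and their sum is $2\log(d_k/\l_k)$ on $f_k\H_\a$. Their negative parts are integrable for the joint spectral measure of $\xi$, because $\|\Delta^{-1/2}\xi\|\le1$ and $\|\Delta'^{-1/2}\xi\|\le1$. We may therefore add the two mean values, and this gives \eqref{sumf}.
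\end{proof}

Neither entropy alone determines the index. If $\a$ is a conditional expectation of $\N$ onto an irreducible subfactor $\M$, then $\rH_\f(\a)=0$, and all of $\log\Ind(\a)$ is carried by the transpose.

\subsection{The Pimsner--Popa formula in an arbitrary state}

Let $\Ind(\a)=d^2$ be finite, so that $d=\sum_kd_k$. Let $\e_0:\R'\to\Q'$ be the minimal expectation. It is given by the second formula in \eqref{blocks}, with $d_k/d$ in place of $\l_k$, and $\e_0|_\C$ is a trace \cite{Hi88,L89}.

\begin{corollary}\label{PP}
We have
\begin{equation}\label{fin}
\rH_\f(\a)=\log\Ind(\a)-S(\om\|\om\circ\e_0)_{\R'}-S(\om|_\C\|\e_0|_\C)\ .
\end{equation}
Thus $\rH_\f(\a)\le\log\Ind(\a)$, with equality iff $\a$ is a homomorphism and $\f$ is preserved by the minimal expectation onto $\a(\N)$.
\end{corollary}
\begin{proof}
Put $s=S(\om|_\C\|\e_0|_\C)=\sum_k\l_k\log(\l_kd/d_k)$. Changing the weights in \eqref{DD} gives $S(\om\|\om\circ\e_0)=\rH_\psi(\a')+s$. The right hand side of \eqref{sumf} is $\log d^2-2s$. This proves \eqref{fin}.

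Equality holds iff $\om=\om\circ\e_0$ on $\R'$. The state $\om|_{\R'}$ has support $VV^*$, while $\om\circ\e_0$ is faithful. So equality forces $V$ to be unitary, namely $\a$ to be a homomorphism. In that case $\R'=\M$ and $\om|_{\R'}=\f$.
\end{proof}

For a subfactor $\N\subset\M$ with finite minimal index $[\M:\N]$, and any faithful state $\f$, we thus have
\[
\rH_\f(\M|\N)=\log[\M:\N]-S(\f\|\f\circ\e_0)_\M-S(\f\|\f\circ\e_0)_{\N'\cap\M}\ .
\]

We now return to \eqref{old}. If $\f$ is full, then $\rH_\psi(\a')=0$, and \eqref{sumf} reduces to
\[
\rH_\f(\a)=2\sum_k\l_k\log(d_k/\l_k)\ ,
\]
the expression that appears in \cite{PP,Hi}. By Section \ref{expect}, every faithful state of $\C$ arises from a full state. So, at finite index, the supremum over the full states is $\log\Ind(\a)$, while the infimum is $\min_k\log d_k^2$. For $\N\subset\N\otimes{\rm Mat}_2$ these are $\log4$ and $0$. Identity \eqref{old} therefore holds as stated for irreducible subfactors, and holds for the reducible ones with a supremum in the definition of $\rH(\a)$.

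\subsection{Landauer's bound}

The incremental free energy of \cite{L18,L19} at temperature $T$ is $F_\a=\frac12k_BT\log\Ind(\a)$. It satisfies $F_\a\ge\frac12k_BT\log2$ if $\Ind(\a)>1$. Theorem \ref{sum} suggests the state dependent quantity
\[
F_{\a,\f}=\tfrac12k_BT\big(\rH_\f(\a)+\rH_\psi(\a')\big)\ ,
\]
which is defined by information losses alone. By \eqref{sumf} and Jensen's inequality, $F_{\a,\f}\le F_\a$, with equality if $\H_\a$ is irreducible. Moreover $F_{\a,\f}$ can be finite when $F_\a$ is not. The bound persists for this smaller quantity, unless an isomorphism makes up most of $\a$.

\begin{corollary}
Let $\N$, $\M$ be infinite factors not of type $I$. Then either
\[
F_{\a,\f}\ge\tfrac12k_BT\log2\ ,
\]
or there are an isomorphism $\vartheta:\N\to\M$ and $a\in\M$ such that $\a-a^*\vartheta(\cdot)a$ is completely positive and
\[
\f(a^*a)\ge e^{-F_{\a,\f}/k_BT}>1/\sqrt2\ .
\]
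\end{corollary}
\begin{proof}
Suppose that the first inequality fails. By Theorem \ref{sum}, $\H_\a$ is discrete, and $d_k/\l_k\le e^{F_{\a,\f}/k_BT}<\sqrt2$ for some $k$. There is no index value strictly between $1$ and $2$ \cite{Jo,K86}, so $d_k=1$.

As the factors are infinite, $f_k\H_\a$ is then equivalent to $L^2(\M)$, with $\N$ acting through an isomorphism $\vartheta$. The right $\M$-linear map $f_kV$ is the left multiplication by some $a\in\M$. Hence $\f(a^*a)=\l_k$ and
\[
\a(n)=a^*\vartheta(n)a+V^*(1-f_k)\ell(n)V\ .\qedhere
\]
\end{proof}

The second alternative cannot be omitted. In the example \eqref{clock}, $F_{\a,\f}=-k_BT\sum_k\l_k\log\l_k$ takes arbitrarily small positive values.

\section{Final comments}\label{final}

For matrix algebras, $\rH_\f(\a)$ is the input entropy minus the output entropy, plus the entanglement of assistance between the output and the environment. The last term is not additive, and it takes a simple form in the limit of many copies \cite{SVW}. Theorem \ref{main} and Corollary \ref{add} show that, for a factor of type $II$ or $III$, no such limit is needed. The factor is not required to be injective, or to contain independent copies of the given state.

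Our proof uses the triviality of the centre of $\M$ in the construction of $\e_\f$. We expect \eqref{formula} to hold whenever $\M$ has no type $I$ summand, but we have not proved this. Also, as in \cite{L18,L19}, the free energy above is defined intrinsically. Identifying it with the heat released in a concrete process would require a model of the environment.

\end{document}
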